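# Symmetric differentials and a bimeromorphic characterization of parallelizable manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact complex manifold is bimeromorphic to a parallelizable manifold if and only if it has Kodaira dimension zero and some symmetric power of its cotangent bundle is generically generated. A weaker generation condition characterizes finite étale quotients of parallelizable manifolds up to bimeromorphic equivalence. We assume neither algebraicity, nor a Kähler metric, nor the existence of minimal models. We also give a counterexample to a conjecture of Esposito and Mistretta on fundamental groups.

## 1. Introduction

Let $X$ be a connected compact complex manifold of dimension $n\ge1$. We regard sections of $\mathrm{Sym}^m\Omega_X$ as functions on the tangent bundle. We say that $\Omega_X$ is

* *asymptotically generically generated* (AGG) if, for some $m\geq 1$, the bundle $\mathrm{Sym}^m\Omega_X$ is generated by global sections at some point $x$;
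* *weakly AGG* if, for some $m\ge1$ and some $x$, the global sections of $\mathrm{Sym}^m\Omega_X$ have no common zero in $T_xX\setminus\{0\}$.

The first condition implies the second. Both are Zariski open in $x$, and both are bimeromorphic invariants. Requiring them at every point gives the notions *strongly semiample* and *weakly semiample*.

A compact complex manifold is *parallelizable* if its holomorphic tangent bundle is trivial. Equivalently, it is a quotient $\Gamma\backslash G$ of a complex Lie group by a cocompact lattice [Wa].

### Previous results

Kawamata [Ka], following Kawamata–Viehweg [KV], proved that a compact Kähler manifold with $\kappa=0$ and irregularity $n$ is bimeromorphic to a torus.

Mistretta [M1] proved that a *projective* manifold with $\kappa=0$ and AGG cotangent bundle is birational to an abelian variety, *provided it has a good minimal model*. Recent preprints announce abundance and the existence of good minimal models for projective and compact Kähler manifolds [O1, O2, HL]. Granting them, this proviso is automatic.

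For arbitrary compact complex manifolds, the best previous result I know is due to Esposito and Mistretta [EM], extending [Fu, MU, M2]. If $\kappa(X)=0$ and $\Omega_X$ is strongly semiample, then $X$ is parallelizable. If $\kappa(X)=0$ and $\Omega_X$ is weakly semiample, then $X$ is a finite étale quotient of a parallelizable manifold. These theorems require generation at *every* point, and [EM] raises the problem of a bimeromorphic characterization by generic generation.

### New results

**Theorem A.** *Let $X$ be any connected compact complex manifold.*

1. *$X$ is bimeromorphic to a parallelizable manifold $M$ if and only if $\kappa(X)=0$ and $\Omega_X$ is AGG.*
2. *$X$ is bimeromorphic to $M/F$, with $M$ parallelizable and $F$ a finite group acting freely, if and only if $\kappa(X)=0$ and $\Omega_X$ is weakly AGG.*

*In both cases the bimeromorphic map from $X$ is holomorphic.*

The main step extends the Kawamata–Viehweg theorem beyond Kähler geometry.

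**Theorem B.** *Suppose that $\kappa(X)=0$ and that $X$ has holomorphic $1$-forms $\theta_1,\dots,\theta_n$, not necessarily closed, with $\theta_1\wedge\dots\wedge\theta_n\not\equiv0$. Then there are a simply connected complex Lie group $G$, a cocompact lattice $\Gamma$, and a bimeromorphic morphism $X\to\Gamma\backslash G$. The $\theta_j$ are the pull-backs of a basis of left-invariant forms.*

**Corollary C.** *Suppose that $\Omega_X$ is AGG (respectively, weakly AGG).*

1. *If $\kappa(X)=0$ and $X$ is bimeromorphic to a Kähler manifold, then $X$ is bimeromorphic to a torus (respectively, a finite étale quotient of a torus). If $X$ is projective, the torus is an abelian variety.*
2. *If $\kappa(X)=0$, then $\pi_1(X)$ is infinite.*
3. *If $0<\kappa(X)<n$, a very general fibre of the Iitaka fibration is bimeromorphic to a parallelizable manifold (respectively, a finite étale quotient of one).*

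Part 1 contains the theorem of [M1] without its proviso, and the proof uses nothing from the minimal model program. The principal novelty is the non-Kähler case of Theorems A and B.

Esposito and Mistretta [EM] conjecture that a compact complex manifold with weakly semiample cotangent bundle has infinite fundamental group unless it is of general type. This is false, so part 2 does not extend to all $\kappa<n$.

**Proposition D.** *There is a simply connected compact complex threefold with $\kappa=2$ and weakly semiample cotangent bundle.*

### Method and tools

The forms in Theorem B define a developing map from the universal cover of $X$ to a Lie group. A priori this map is not proper and its holonomy is not discrete, so it cannot replace the Albanese map.

We remove its critical locus, fill in thin sets, and show that the resulting Riemann domain is Stein (§3). If this domain is the whole group, the theorem follows. Otherwise a suitable quotient of it carries holomorphic functions of moderate growth, and these force $\kappa(X)>0$ (§4).

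Several ideas are borrowed. Filling in thin boundary sets goes back to Grauert and Remmert [GR1]. Area bounds for discs are used in extension problems by Ivashkovich [Iv]. Lemma 4.3 adapts a method of Hirschowitz [Hi]; see also [GMO]. The resultant and the final argument with scalars in §5 follow [Fu, M1, EM].

Besides resolution of singularities and textbook facts, we use the following results.

* **[MM]** A simply connected complex Lie group is Stein.
* **[DG]** An unbranched Riemann domain $D$ over a Stein manifold of dimension $n\geq2$ is Stein if every holomorphic embedding of an $n$-dimensional Hartogs figure into $D$ extends holomorphically to the polydisc.
* **[Ko]** The automorphism group of a coframe on a connected manifold is a Lie group acting freely. It is closed in the isometry group of the associated metric, so it acts properly.
* **[Ri]** A continuous strictly plurisubharmonic (psh) function is a uniform limit of smooth strictly psh functions.
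* **Hörmander's theorem** ([De, Ch. 5], applied to $K_Y^{-1}$). Let $Y$ have a smooth strictly psh exhaustion $\psi$, and use the metric $i\partial\bar\partial\psi$. Let $\mu_Y$ be a volume form that is locally the squared modulus of a holomorphic volume form. Let $\Psi\in L^1_{\rm loc}$ satisfy $i\partial\bar\partial\Psi\ge i\partial\bar\partial\psi$. Then every $\bar\partial$-closed $(0,1)$-form in $L^2(e^{-\Psi}\mu_Y)$ equals $\bar\partial u$ for some $u\in L^2(e^{-\Psi}\mu_Y)$.

## 2. The developing map

In §§2–4 we assume the hypotheses of Theorem B. The case $n=1$ is trivial, so let $n\ge2$. Put $\theta=(\theta_1,\dots,\theta_n)$ and
$$\sigma=\theta_1\wedge\dots\wedge\theta_n,\qquad R=\{\sigma=0\}_{\rm red},\qquad U=X\setminus R,$$
$$\beta=i\sum_j\theta_j\wedge\bar\theta_j,\qquad \mu=i^{n^2}\sigma\wedge\bar\sigma .$$
Fix a Hermitian metric $\omega$ on $X$. The symbol $\theta_I$ always denotes a wedge product of $n-1$ distinct $\theta_j$.

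On $U$ write $d\theta_k=\sum_{i<j}c^k_{ij}\theta_i\wedge\theta_j$. Wedging with the other $n-2$ forms shows that $c_{ij}^k\sigma$ is holomorphic on $X$. Since $h^0(K_X)=1$, the $c^k_{ij}$ are constant. Together with $d^2=0$, this makes $\mathbb C^n$ a Lie algebra $\mathfrak g$ for which
$$d\theta+\tfrac12[\theta,\theta]=0. \tag{1}$$

Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, let $\tilde X$ be the universal cover of $X$, and let $\Gamma=\pi_1(X)$. By (1) there are a holomorphic map $f:\tilde X\to G$ and a homomorphism $\rho:\Gamma\to G$ such that
$$f^*(g^{-1}dg)=\theta,\qquad f(\gamma x)=\rho(\gamma)f(x).$$
Tildes denote preimages in $\tilde X$. The set $W=\tilde X\setminus\tilde R$ is connected, and $f|_W$ is locally biholomorphic.

**Lemma 2.1.** *The group $G$ is unimodular. Every complex subspace $\mathfrak a\subset\mathfrak g$ invariant under $\mathrm{Ad}\,\rho(\Gamma)$ is an ideal.*

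*Proof.* If $I$ omits $j$, then $d\theta_I=\pm\operatorname{tr}(\operatorname{ad}e_j)\sigma$. Stokes' theorem gives $\int_Xd\theta_I\wedge\bar\sigma=0$. Hence these traces vanish, and also $d\beta^{n-1}=0$.

Let $k=\dim\mathfrak a$, let $a$ generate $\bigwedge^k\mathfrak a$, and put $h(x)=\mathrm{Ad}(f(x))^{-1}a\in\bigwedge^k\mathfrak g$. Each deck transformation multiplies $h$ by a constant, so $\bar\partial\log|h|^2$ descends to $X$. The semipositive form $i\partial\bar\partial\log|h|^2$ is therefore exact on $X$. Its integral against $\beta^{n-1}$ is zero, so it vanishes. Thus the line $\mathbb Ch(x)$ is constant. Since $f(W)$ is open, $\mathfrak a$ is invariant under $\mathrm{Ad}\,G$. ∎

Let $E\subset R$ be the set of points where $R$ is singular or $\theta$ is not injective on $TR$. It is analytic: if $h$ is a reduced local equation of $R$, then $E$ is given by $h=0$ and $dh\wedge\theta_I=0$ for all $I$. Stratify $E$ by manifolds on which $\theta$ has constant rank. All these ranks are at most $n-2$. Consequently
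$$f(\tilde E)\text{ is a countable union of submanifolds of real codimension}\ge4. \tag{2}$$

At a point of $\tilde R\setminus\tilde E$, the map $f$ immerses the smooth hypersurface $\tilde R$. In suitable coordinates $\tilde R=\{t=0\}$ and $f(t,z)=(h(t,z),z)$, where $h(0,z)=0$ and $\partial h/\partial t$ vanishes exactly on $\{t=0\}$. After changing $t$, we obtain a neighbourhood $N$ and a *proper* map onto a polydisc,
$$f:N\to V,\qquad (t,z)\mapsto(t^k,z),\qquad k\ge2 .$$
We call this a *branch chart*, and write $B=f(N\cap\tilde R)=\{y_1=0\}\subset V$.

**Lemma 2.2.** *We have $\int_U|d\omega|_\beta\,\mu<\infty$. There are also $p>2$ and a smooth real function $\chi$ on $X\setminus E$, tending to $+\infty$ at $E$, with $\int_U|d\chi|_\beta^p\,\mu<\infty$.*

*Proof.* Expand $d\omega$ in the coframe $\theta,\bar\theta$. Each coefficient times $\mu$ is, up to a constant, the wedge product of $d\omega$ with the complementary coframe elements. This is a smooth form on $X$, which proves the first assertion.

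Choose a modification $\nu:X'\to X$, with $X'$ smooth, that is an isomorphism over $X\setminus E$ and makes $\nu^{-1}(E)=\bigcup D_j$ a simple normal crossing divisor. Put $\chi=-\sum\log|s_{D_j}|^2$, using smooth metrics on the bundles $\mathcal O(D_j)$.

Each $\theta_I$ pulls back to zero on $D_j$. So if $t$ is a local equation of $D_j$, the form $\nu^*\theta_I\wedge dt/t$ is holomorphic. Therefore $\partial\chi\wedge\nu^*\theta_I$ is smooth on $X'$, and $|d\chi|_\beta\le C/|\nu^*\sigma|$. The required integral is at most a constant times $\int_{X'}|\nu^*\sigma|^{2-p}\,dV$, which is finite for $p>2$ close to $2$. ∎

A *lift* of a map $c$ into $G$ is a continuous map $\ell$ into $W$ with $f\ell=c$, unless another target is specified. A lift on a connected set is determined by one value. A lift on a compact convex subset of the source extends to a neighbourhood of that subset.

Let $Q\subset\mathbb R^d$ be compact and convex, with nonempty interior and $0\in Q$. Let $c:Q\to G$ be smooth.

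**Lemma 2.3.** *Let $\ell$ lift $c$ over a convex set $Q'\subset Q$. If the projection of $\ell(Q')$ is relatively compact in $X\setminus E$, then $\ell$ extends to a continuous map $\overline{Q'}\to\tilde X\setminus\tilde E$.*

*Proof.* Every point of $\tilde X\setminus\tilde E$ has arbitrarily small neighbourhoods that $f$ maps properly onto open sets. By compactness and equivariance, for each $\eta>0$ there is $\varepsilon>0$ such that every path of $\beta$-length less than $\varepsilon$ starting in $\ell(Q')$ has $\omega$-diameter less than $\eta$. Apply this to the images of segments. Since $c$ is Lipschitz, $\ell$ is uniformly continuous into the complete space $(\tilde X,\omega)$. ∎

For $w\in W$ put $c^w=f(w)c(0)^{-1}c$.

**Lemma 2.4.** *For almost every $w\in W$, the following hold for every convex $Q'\subset Q$ containing $0$ and every lift $\ell:Q'\to W$ of $c^w$ with $\ell(0)=w$.*

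1. *If $d=3$, then $\int_{Q'}|\ell^*d\omega|<\infty$.*
2. *If $d=2$ and $Q'=\bigcup_{0\le\lambda<\lambda_0}\lambda Q$ with $0<\lambda_0\le1$, then $\ell$ extends to a continuous map $\lambda_0Q\to\tilde X\setminus\tilde E$.*

*Proof.* Let $Q_w$ be the set of $a\in Q$ for which the path $\lambda\mapsto c^w(\lambda a)$, $0\le\lambda\le1$, has a lift starting at $w$. Let $T_aw$ be its endpoint.

The construction is $\Gamma$-equivariant, so $T_a$ descends to a map from an open subset of $U$ into $U$. This map is injective, as one sees by reversing the path. Locally it is right translation by $c(0)^{-1}c(a)$, so it preserves $\mu$ by unimodularity. For every continuous integrable $h\ge0$ on $U$, Tonelli's theorem gives
$$\int_U\Big(\int_{Q_w}h(T_aw)\,da\Big)\mu(w)\le \operatorname{vol}(Q)\int_Uh\,\mu<\infty .$$
So the inner integral is finite for almost every $w$. Note that $Q'\subset Q_w$ and $\ell(a)=T_aw$, and that $d\ell$ is bounded in the metric $\beta$.

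Taking $h=|d\omega|_\beta$ proves 1. For 2, take $h=|d\chi|^p_\beta$. Then $d(\chi\circ\ell)\in L^p(Q')$ with $p>2$. Morrey's inequality on $\lambda Q$, whose constant is uniform for $\lambda\le1$ by scaling, shows that $\chi\circ\ell$ is bounded. Now apply Lemma 2.3. ∎

## 3. A Stein Riemann domain

Call a closed subset $Z$ of a manifold *thin* if $V\setminus Z$ is nonempty and connected for every nonempty connected open set $V$. Finite unions of thin sets are thin.

Consider continuous sections $s:V\setminus Z\to W$ of $f$, where $V\subset G$ is open and $Z$ is thin in $V$. Two such sections have the same *germ* at $g\in V$ if they agree near $g$ wherever both are defined. Here $g$ may lie in $Z$. Let $\hat W$ be the space of these germs with the sheaf topology, and let $\pi:\hat W\to G$ be the projection.

Two sections over a connected $V$ that agree at one point agree wherever both are defined. Hence $\hat W$ is Hausdorff. The germs of local inverses of $f$ identify $W$ with a dense open subset of $\hat W$. Thus $\hat W$ is a connected Riemann domain over $G$, and $\pi|_W=f$. The forms $\theta,\beta,\mu$ and the action of $\Gamma$ extend to $\hat W$.

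**Lemma 3.1.** *No sequence in $W$ converges both in $\hat W$ and to a point of $\tilde R\setminus\tilde E$.*

*Proof.* Suppose one does. Take a branch chart $N\to V$ at the second limit, and represent the first by $s:V'\setminus Z\to W$ with $V'\subset V$ connected. The set $s^{-1}(N)$ is nonempty and open. It is closed in $V'\setminus Z$ because $N\to V$ is proper. So $s$ takes all its values in $N$, and $t\circ s$ is a continuous $k$-th root of $y_1$.

For each ball $O\subset V'\setminus B$, this root agrees on the connected set $O\setminus Z$ with one holomorphic branch of $y_1^{1/k}$. These branches glue to a root of $y_1$ on $V'\setminus B$. This is impossible, since $V'$ meets $B$ and $k\ge2$. ∎

If $\hat c$ is a continuous map from a compact space to $\hat W$ and $g\in G$ is close to $1$, we write $g\hat c$ for the lift of $g\cdot\pi\hat c$ to $\hat W$ that is close to $\hat c$. "Generic $g$" means almost every $g$ in a sufficiently small neighbourhood of $1$.

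**Lemma 3.2.** *Let $Q\subset\mathbb R^2$ be as above and let $\hat c:Q\to\hat W$ be smooth. Then $g\hat c(Q)\subset W$ for generic $g$.*

*Proof.* Suppose that $w=g\hat c(0)$ lies in $W$ and satisfies Lemma 2.4 for $c=\pi\hat c$. Let $\lambda_0>0$ be the supremum of the $\lambda\le1$ with $g\hat c(\lambda Q)\subset W$. By Lemma 2.4(2), the restriction of $g\hat c$ to $\bigcup_{\lambda<\lambda_0}\lambda Q$ extends to a continuous map $\lambda_0Q\to\tilde X\setminus\tilde E$. By Lemma 3.1 its values lie in $W$. Hence $g\hat c(\lambda_0Q)\subset W$, and openness gives $\lambda_0=1$.

So the assertion holds for almost every small $g$ with $g\hat c(0)\in W$. Apply this to a path from a point of $W$ to an arbitrary point of $\hat W$, regarded as a map of a square. It follows that $\hat W\setminus W$ has measure zero. The condition $g\hat c(0)\in W$ is therefore generic. ∎

Let $\Delta$ be the unit disc. Put $Q=\bar\Delta\times[0,1]$ and $\Sigma=(\bar\Delta\times\{0\})\cup(\partial\Delta\times[0,1])$.

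**Lemma 3.3.** *Let $c:Q\to G$ be smooth, and holomorphic in the first variable. Suppose $c|_\Sigma$ has a lift $\hat c:\Sigma\to\hat W$. Then, for generic $g$, the map $g\hat c$ extends to a lift $Q\to W$ of $gc$.*

*Proof.* A generic $g$ has the following three properties.

* $g\hat c(\Sigma)\subset W$. This is Lemma 3.2, applied to the bottom disc and to a rectangle parametrizing the side.
* The point $w=g\hat c(0,0)$ satisfies Lemma 2.4(1).
* $gc(Q)$ is disjoint from $f(\tilde E)$. Indeed $f(\tilde E)\,c(Q)^{-1}$ has measure zero, by (2) and because $\dim Q=3$.

Let $\lambda_0>0$ be the supremum of the $\lambda$ for which the lift on the bottom disc extends to a lift $\bar\Delta\times[0,\lambda]\to W$. We obtain $\ell:\bar\Delta\times[0,\lambda_0)\to W$, which equals $g\hat c$ on the side. Put $\ell_\lambda=\ell(\cdot,\lambda)$. By Stokes' theorem,
$$\int_\Delta\ell_\lambda^*\omega\le\int_\Delta\ell_0^*\omega+\int_{\partial\Delta\times[0,1]}|(g\hat c)^*\omega|+\int_{\Delta\times[0,\lambda_0)}|\ell^*d\omega|<\infty .$$
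Thus the holomorphic discs $\ell_\lambda$ have uniformly bounded area. Their boundaries lie in the compact set $C=g\hat c(\Sigma)$.

Since $\tilde X$ covers a compact manifold, Lelong's inequality gives constants $r,a>0$ with the following property. A holomorphic disc through $x\in\tilde X$ whose boundary avoids the $\omega$-ball of radius $r$ about $x$ has area at least $a$ in that ball. If $\ell_\lambda$ reaches distance $2kr$ from $C$, it contains points at distances $2r,4r,\dots,2kr$ from $C$, and so has area at least $ka$. Hence the image of $\ell$ is relatively compact in $\tilde X$.

The closure of this image is mapped by $f$ into $gc(Q)$, so it avoids $\tilde E$. By Lemma 2.3, $\ell$ extends continuously to $\lambda=\lambda_0$ as a map into $\tilde X$. The limit disc is holomorphic and has boundary in $W$. By Hurwitz's theorem it either avoids $\tilde R$ or lies in $\tilde R$, so it lies in $W$. Openness now gives $\lambda_0=1$. ∎

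**Proposition 3.4.** *$\hat W$ is Stein.*

*Proof.* Let $D_0\Subset D$ be concentric polydiscs in $\mathbb C^{n-1}$, and consider a Hartogs figure
$$T=(\Delta\times D_0)\cup(\{a<|\tau|<1\}\times D)\subset P=\Delta\times D.$$
Let $h:T\to\hat W$ be a holomorphic embedding. Since $G$ is Stein, $\pi h$ extends to a holomorphic map $j:P\to G$. The reciprocal of its Jacobian also extends, so $j$ is locally biholomorphic.

Fix $a<b<1$ and a polydisc $D'$ with $D_0\subset D'\Subset D$. Put $P'=\{|\tau|<b\}\times D'$. Choose $o\in\{|\tau|<b\}\times D_0$ with $h(o)\in W$. Call a smooth path $\alpha$ in $P'$ starting at $o$ *liftable* if $j\alpha$ has a lift to $W$ starting at $h(o)$. Let $P_0$ be the open set of endpoints of liftable paths.

For any smooth path $\alpha(\lambda)=(\tau(\lambda),z(\lambda))$ in $P'$ from $o$, apply Lemma 3.3 to
$$c(\tau,\lambda)=j(\tau,z(\lambda)),\qquad |\tau|\le b,$$
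with $\hat c$ given by $h$. For generic $g$ we get a lift $\ell_g$. The path $\lambda\mapsto\ell_g(\tau(\lambda),\lambda)$ lifts $g\cdot j\alpha$ and starts at $gh(o)$. This has two consequences.

First, the disc $\ell_g(\cdot,1)$ is determined by its boundary values, which depend only on $g$ and $z(1)$. Given two liftable paths with the same endpoint, let $g\to1$ through elements generic for both. We find that their lifts have the same endpoint. So lifting paths defines a lift $s:P_0\to W$ of $j$.

Second, $P'\setminus P_0$ is thin. Let $V\subset P'$ be connected and open, and let $x_1,x_2\in V$. Choose $\alpha$ running from $o$ to $x_1$, and then inside $V$ to $x_2$. For generic $g$, let $\alpha_g$ be the path near $\alpha$ with $j\alpha_g=g\cdot j\alpha$. Preceded by a short segment from $o$, it is liftable. So $V\cap P_0$ contains paths with endpoints arbitrarily close to $x_1$ and $x_2$. This open set is therefore nonempty and connected.

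By the definition of $\hat W$, the germs of $s\circ j^{-1}$ give a holomorphic lift $P'\to\hat W$ of $j$. It agrees with $h$ at $o$, hence on the connected set $T\cap P'$. Letting $P'$ exhaust $P$, we extend $h$ to $P$. Now apply [DG]. ∎

## 4. Proof of Theorem B

Let $\mathcal A$ be the group of automorphisms of $(\hat W,\theta)$. It is a Lie group acting freely and properly by biholomorphisms [Ko]. Its subgroup $\Gamma$ is discrete, since it has discrete orbits in $W$. Thus
$$M=\Gamma\backslash\hat W$$
is a complex manifold containing $U$ as a dense open subset.

For $v\in\mathfrak g$, let $\xi_v$ and $\eta_v$ be the pull-backs to $\hat W$ of the left-invariant and right-invariant vector fields with value $v$ at $1$. The group $\mathcal A$ preserves each $\xi_v$. The fields $\eta_v$ are exactly those whose local flows preserve $\theta$.

### A plurisubharmonic exhaustion

Let $r(x,v)\in(0,\infty]$ be the radius of the largest disc about $0$ on which the complex integral curve of $\xi_v$ through $x\in\hat W$ is defined. Write $\mathbb B_r\subset\mathfrak g$ for the ball of radius $r$, and choose $r_0$ so that $\exp$ embeds $\mathbb B_{2r_0}$. Put
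$$\delta(x)=\min\Big\{r_0,\ \inf_{|v|=1}r(x,v)\Big\},\qquad\varphi=\log(r_0/\delta)\ge0 .$$
Equivalently, $\delta(x)$ is the largest $r\le r_0$ such that $\pi$ has a section through $x$ over $\pi(x)\exp\mathbb B_r$. We write $xg$ for the value of this section at $\pi(x)g$. The maps $x\mapsto xg$ are holomorphic, commute with $\mathcal A$, and preserve $\mu$ and every $\eta_v$.

**Lemma 4.1.**

1. *For each $v$, the function $-\log r(\cdot,v)$ is psh or identically $-\infty$.*
2. *The function $\varphi$ is continuous, psh and $\mathcal A$-invariant, and it induces an exhaustion of $M$.*
3. *There is $c>0$ such that $e^{-\varphi}\ge c|\sigma|_\omega^2$ on $U$.*

*Proof.* 1. By Proposition 3.4 there is a closed embedding $h:\hat W\to\mathbb C^N$. Then $r(x,v)$ is the radius of convergence of $\sum_k t^k(\xi_v^kh)(x)/k!$. So $-\log r(\cdot,v)$ is the upper limit of the psh functions $k^{-1}\log|\xi_v^kh/k!|$. These are locally uniformly bounded above by Cauchy's estimates, and Fatou's lemma gives the sub-mean value inequality. Upper semicontinuity follows from continuous dependence on initial conditions.

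2. Invariance is clear. For $r'<r\le r_0$ and $g$ near $1$ we have $g^{\pm1}\exp\mathbb B_{r'}\subset\exp\mathbb B_r$, so $\delta$ is continuous. Hence $\varphi$ is a continuous supremum of psh functions, and is psh.

Since $\beta\le C\omega$ and paths can be perturbed to avoid $R$, the manifold $U$ is totally bounded for the $\beta$-distance. By density, so is $M$. For each $c$ there is $\varepsilon>0$ such that all closed $\varepsilon$-balls centred in $\{\varphi\le c\}\subset M$ are compact. This sublevel set is therefore complete and totally bounded, hence compact.

3. Work in finitely many charts covering a compact fundamental set in $\tilde X$. The first two derivatives of $f$ are bounded there, and $\|df_x^{-1}\|\le C/|\sigma(x)|_\omega$. The quantitative inverse function theorem gives an inverse of $f$ through $x$ on a ball of radius $c'|\sigma(x)|^2_\omega$. ∎

### The automorphism group is complex

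The Lie algebra of $\mathcal A$ is identified with the real subspace
$$\mathfrak s=\{v\in\mathfrak g:\ \text{the real flow of }\eta_v\text{ on }\hat W\text{ is complete}\}.$$

**Lemma 4.2.** *The subspace $\mathfrak s$ is a complex ideal, and $r(\cdot,v)\equiv\infty$ for $v\in\mathfrak s$.*

*Proof.* The complex subspace $\mathfrak a=\mathfrak s+i\mathfrak s$ is invariant under $\mathrm{Ad}\,\rho(\Gamma)$. By Lemma 2.1 it is an ideal.

Take a branch chart and $v\in\mathfrak s$. The right-invariant field defined by $v$ is tangent to $B$. Otherwise one of its real trajectories would reach $B$ from outside. A lift of this trajectory to $N\cap W$ would converge to a point of $\tilde R\setminus\tilde E$. By completeness it would also converge in $\hat W$, contrary to Lemma 3.1.

Since $B$ is complex, tangency holds for all $v\in\mathfrak a$. Since $\mathfrak a$ is an ideal, its left-invariant and right-invariant fields span the same distribution. So its left-invariant fields are tangent to $B$ too.

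Fix $v\in\mathfrak a$. Apply Lemma 2.4(2) to $c(t)=\exp(tv)$ on each closed disc of integer radius, and take $w\in W$ outside the resulting null sets. Suppose the largest disc on which $t\mapsto f(w)\exp(tv)$ lifts to $W$ from $w$ has finite radius. The lift extends continuously to the closed disc, with values in $\tilde X\setminus\tilde E$. By maximality, some boundary point $t_0$ is mapped into $\tilde R\setminus\tilde E$.

In a branch chart at this point, tangency gives $f(w)\exp(tv)\in B$ for all $t$ near $t_0$. Then nearby interior points are mapped into $\tilde R$, a contradiction. Thus $r(w,v)=\infty$ for almost every $w\in W$. Lemma 4.1(1) gives $r(\cdot,v)\equiv\infty$.

Finally, for $v\in\mathfrak a$ and $x\in\hat W$,
$$\exp(tv)\pi(x)=\pi(x)\exp(tv'),\qquad v'=\mathrm{Ad}(\pi(x))^{-1}v\in\mathfrak a.$$
So $\eta_v$ is complete, and $\mathfrak a=\mathfrak s$. ∎

Let $S\subset G$ be the connected normal subgroup with Lie algebra $\mathfrak s$. It is closed because $G$ is simply connected. Let $\mathcal A^0$ be the identity component of $\mathcal A$, and put $H=\mathcal A^0\Gamma$. This open subgroup of $\mathcal A$ acts freely and properly, and its orbits have tangent distribution $\theta^{-1}(\mathfrak s)$. Therefore
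$$Y=H\backslash\hat W$$
is a complex manifold, with local charts in $G/S$. The natural map $q:M\to Y$ is a surjective holomorphic submersion. The function $\varphi$ descends to a continuous psh exhaustion of $Y$. Since it also exhausts $M$, the map $q$ is proper.

**Lemma 4.3.** *If $\dim Y>0$, then $Y$ has a smooth strictly psh function $\psi$ with $\varphi\le\psi\le2\varphi+2$.*

*Proof.* Let $\mathcal P$ be the set of continuous $H$-invariant psh functions $u$ on $\hat W$ such that $|u|\le C(1+\varphi)$ for some $C$.

Any continuous $H$-invariant psh function $u$ on $\{\varphi<c+3\}$ agrees on $\{\varphi<c\}$ with an element of $\mathcal P$. Indeed, choose $A>\sup_{\varphi\le c+2}|u|$. Take $\max\{u,A(\varphi-c-1)\}$ on $\{\varphi\le c+2\}$, and $A(\varphi-c-1)$ elsewhere. We call this *patching*.

For $x\in\hat W$ put
$$\mathfrak s_x=\{v\in\mathfrak g:\ \partial u(\eta_v(x))=0\text{ for all }u\in\mathcal P\text{ smooth near }x\}\supset\mathfrak s .$$
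Choose $c>\varphi(x)$. For $g$ near $1$, the map $y\mapsto yg$ is defined on $\{\varphi<c+3\}$. Patching the functions $y\mapsto u(yg)$, for $u\in\mathcal P$, shows that $\mathfrak s_x\subset\mathfrak s_{xg}$. Using $g^{-1}$ gives the reverse inclusion. So $\mathfrak s_x$ is independent of $x$.

Let $v$ belong to this common subspace, and fix any $c$. For a smooth approximate identity $k_\varepsilon\ge0$ on $G$ with shrinking supports, the functions
$$\varphi_\varepsilon(y)=\int_G\varphi(yg)k_\varepsilon(g)\,dg$$
are smooth, psh and $H$-invariant on $\{\varphi<c+3\}$. They converge locally uniformly to $\varphi$. By patching, $\partial\varphi_\varepsilon(\eta_v)=0$ on $\{\varphi<c\}$. Thus $\varphi$, and hence $\delta$, is constant along each trajectory of $\eta_v$. The $\beta$-speed of such a trajectory is constant as well, so it exists for all time. Therefore $\mathfrak s_x=\mathfrak s$.

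It follows that at each $y\in Y$ there are finitely many $u_j\in\mathcal P$, smooth near $y$, whose differentials $\partial u_j$ span $T^*_yY$. The function $\sum_j\log(1+e^{u_j})$ belongs to $\mathcal P$, is nonnegative, and is strictly psh near $y$.

Cover $Y$ by countably many such neighbourhoods. Add the corresponding functions to $\varphi$, with sufficiently small positive coefficients. The result is a continuous strictly psh function between $\varphi$ and $2\varphi+1$. Add $\frac12$ and apply [Ri]. ∎

### Conclusion

Suppose that $d=\dim Y>0$. The measure $\mu_Y=q_*\mu$ is locally finite, since $q$ is proper. Small right translations preserve $\mu$ and map fibres of $q$ bijectively onto fibres. Thus, in a chart in $G/S$, the measure $\mu_Y$ is locally right-invariant. It is therefore a positive constant multiple of right Haar measure, which is the squared modulus of a holomorphic volume form. So Hörmander's theorem applies.

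Choose distinct points $y_0,y_1\in Y$. Let $\Lambda$ be a compactly supported function, smooth away from these points and equal to $2d\log|z-y_j|$ in coordinates near $y_j$. For a large integer $A$, the weight $\Psi=A\psi+\Lambda$ satisfies $i\partial\bar\partial\Psi\ge i\partial\bar\partial\psi$.

Choose $b\in C_c^\infty(Y)$ equal to $0$ near $y_0$ and to $1$ near $y_1$. Solve $\bar\partial u=\bar\partial b$ with $u\in L^2(e^{-\Psi}\mu_Y)$. Near $y_j$ the function $u$ is holomorphic and $e^{-\Psi}$ is not integrable, so $u(y_j)=0$. Hence $h=b-u$ is a nonconstant holomorphic function, and
$$\int_Y|h|^2e^{-A\psi}\mu_Y<\infty .$$
Lemmas 4.3 and 4.1(3) now give
$$\int_U|h\circ q|^2\,|\sigma|_\omega^{4A+2}\,\omega^n<\infty .$$
So $(h\circ q)\sigma^{2A+1}$ is a square-integrable holomorphic section of $K_X^{2A+1}$ on $U$, and it extends across $R$. It is not a constant multiple of $\sigma^{2A+1}$, because $U$ is dense in $M$. This contradicts $\kappa(X)=0$.

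Therefore $\mathfrak s=\mathfrak g$. By Lemma 4.2 we have $\varphi\equiv0$, so $M$ is compact. Then $\hat W$ is complete, and the local isometry $\pi$ is a covering of the simply connected group $G$. Thus $\hat W=G$, and $\rho$ embeds $\Gamma$ as a cocompact lattice.

The map $f$ descends to a holomorphic map $X\to\Gamma\backslash G=M$ that restricts to the inclusion of $U$. It has degree one, so it is bimeromorphic. This proves Theorem B. ∎

## 5. Proofs of Theorem A and Corollary C

The "only if" statements are easy. A parallelizable manifold $M$ has $\kappa=0$ and AGG cotangent bundle. A free quotient $M/F$ has torsion canonical bundle. Its cotangent bundle is weakly semiample, as the products $\prod_{\gamma\in F}\gamma^*\alpha$ with $\alpha\in H^0(M,\Omega_M)$ show.

Conversely, suppose that $\kappa(X)=0$ and $\Omega_X$ is weakly AGG. Taking general linear combinations, choose $s_1,\dots,s_n\in H^0(X,\mathrm{Sym}^m\Omega_X)$ with no common nonzero zero in some tangent space.

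**Step 1: a constant normal form.** Let $\mathcal V$ be the space of $n$-tuples of forms of degree $m$ on $\mathbb C^n$. The resultant $\mathrm{Res}$ vanishes exactly on tuples with a common nonzero zero. It satisfies
$$\mathrm{Res}(p\circ g)=(\det g)^{m^n}\mathrm{Res}(p),\qquad g\in\mathrm{GL}_n.$$
Let $\mathcal V^\circ$ be the affine variety $\{\mathrm{Res}\ne0\}$.

The stabilizer of $p\in\mathcal V^\circ$ preserves the bounded neighbourhood $\{\sum|p_j|<1\}$ of $0$. It is therefore a compact affine algebraic group, hence finite. All orbits in $\mathcal V^\circ$ thus have the same dimension, so they are closed. Since $\mathrm{GL}_n$ is reductive, invariant regular functions separate them.

For a frame $e:\mathbb C^n\to T_xX$, put $\Phi(e)=(s_j\circ e)_j\in\mathcal V$. A polynomial $J$ on $\mathcal V$ with $J(p\circ g)=(\det g)^kJ(p)$ gives a section $J\circ\Phi$ of $K_X^k$. In particular we get a nonzero section $\varrho=\mathrm{Res}\circ\Phi$ of $K_X^{m^n}$. Put $U_0=\{\varrho\neq0\}$.

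Every invariant regular function on $\mathcal V^\circ$ has the form $J/\mathrm{Res}^k$. Its pull-back is a ratio of pluricanonical sections of the same degree, so it is constant. Hence $\Phi$ maps all frames over $U_0$ into the orbit of a single tuple $p=(p_1,\dots,p_n)$.

**Step 2: a cover of Kodaira dimension zero.** The frames over $U_0$ with $\Phi(e)=p$ form a principal bundle under the finite stabilizer of $p$. A connected component $U'$ is a finite étale Galois cover of $U_0$, with group $F\subset\mathrm{GL}_n$. It carries a tautological holomorphic coframe $\theta$, on which $F$ acts linearly and faithfully.

By the Grauert–Remmert extension theorem [GR2], $U'\to U_0$ extends to a finite normal cover of $X$. Resolving its singularities gives $\nu:X'\to X$, with
$$\nu^*s_j=p_j(\theta)\quad\text{on }U'. \tag{3}$$
Since $|v|^m\le C\sum_j|p_j(v)|$ on $\mathbb C^n$, equation (3) shows that the coefficients of $\theta$ are locally bounded on $X'$. So $\theta$ extends holomorphically. Put $\sigma=\theta_1\wedge\dots\wedge\theta_n$.

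Any section of $K_{X'}^k$ has the form $u\sigma^k$, with $u$ meromorphic on $X'$ and holomorphic on $U'$. The elementary symmetric functions of the $F$-conjugates of $u$ are meromorphic on $X$ and holomorphic on $U_0$. Multiplied by a large power of $\varrho$, they become pluricanonical sections. Since $\kappa(X)=0$, they are constant, and so is $u$. Thus $\kappa(X')=0$.

Theorem B gives a bimeromorphic morphism $X'\to M=\Gamma\backslash G$, under which $\theta$ descends to the Maurer–Cartan coframe.

**Step 3: the action of $F$ is free.** A meromorphic map from a complex manifold to a manifold with Stein universal cover is holomorphic. Indeed, a ball minus the indeterminacy set is simply connected, so one can lift the map there and apply Hartogs' theorem. Hence $F$ acts holomorphically on $M$. We now regard $\nu$ as an $F$-invariant meromorphic map $M\dashrightarrow X$.

Suppose the action is not free. Then some $\gamma\in F$ of prime order $r$ has a fixed point. In linearizing coordinates at that point,
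$$\gamma(z)=(\zeta^{a_1}z_1,\dots,\zeta^{a_n}z_n),\qquad a_1=1,\quad1\le a_j\le r,$$
for a primitive $r$-th root of unity $\zeta$. For general $b_j$, the arc $c(t)=(b_1t^{a_1},\dots,b_nt^{a_n})$ has $c'(0)\ne0$ and is not contained in the indeterminacy set of $\nu$.

So $c_1=\nu\circ c$ extends to a holomorphic arc in $X$. It satisfies $c_1(\zeta t)=c_1(t)$, and therefore $c_1'(0)=0$. By (3) and continuity,
$$p_j\big(\theta(c'(0))\big)=s_j(c_1'(0))=0\quad\text{for all }j.$$
This contradicts $\mathrm{Res}(p)\ne0$.

Thus $M/F$ is a manifold with universal cover $G$. The bimeromorphic map $X\dashrightarrow M/F$ is holomorphic by the observation above. This proves part 2 of Theorem A.

**Step 4: the AGG case.** Suppose that $\mathrm{Sym}^m\Omega_X$ is generically generated. Then so is $\mathrm{Sym}^m\Omega_{M/F}$, whose space of sections is $(\mathrm{Sym}^m\mathfrak g^*)^F$. Comparing dimensions shows that $F$ acts trivially on $\mathrm{Sym}^m\mathfrak g^*$.

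For $\gamma\in F$ we therefore have $(\gamma^*\alpha)^m=\alpha^m$ for all $\alpha\in\mathfrak g^*$. Every nonzero $\alpha$ is thus an eigenvector, so $\gamma^*\theta=\zeta\theta$ for a scalar $\zeta$.

If $\mathfrak g$ is not abelian, (1) gives $\zeta=\zeta^2$. If $\mathfrak g$ is abelian, then $M$ is a torus and $\gamma(x)=\zeta x+b$, which has a fixed point when $\zeta\neq1$. In both cases $\zeta=1$. Since $F$ acts faithfully on $\theta$, it is trivial. This proves part 1. ∎

*Proof of Corollary C.* In part 1, the manifold $M$ is bimeromorphic to a Kähler manifold, so its holomorphic $1$-forms are closed. By (1), $\mathfrak g$ is abelian and $M$ is a torus. If $X$ is projective, this torus is Moishezon, hence an abelian variety.

In part 2, the group $\pi_1(X)=\pi_1(M/F)$ is infinite because the Stein manifold $G$ is noncompact.

In part 3, a very general fibre of a smooth model of the Iitaka fibration has Kodaira dimension zero [Ue, Theorem 6.11]. Both generation conditions pass to submanifolds meeting the open set where they hold. Apply Theorem A to the fibre. ∎

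## 6. Proof of Proposition D

We use the classical construction of non-closed holomorphic $1$-forms on principal elliptic bundles; compare [BiD, Theorem 3.5].

Let $S$ be a K3 surface of Picard number $20$, for example the Fermat quartic. The periods of a nonzero holomorphic $2$-form $\alpha$ on $S$ form a lattice $L\subset\mathbb C$.

Brotbek and Darondeau [BD] proved that every projective manifold of dimension $N$ contains smooth complete intersections of ample hypersurfaces with ample cotangent bundle, in each positive dimension at most $N/2$. Choose such a surface $Z\subset S\times\mathbb P^2$. By the Lefschetz theorem, $Z$ is simply connected and $H_2(Z,\mathbb Z)\to H_2(S,\mathbb Z)$ is surjective. So the pull-back of $\alpha$ to $Z$, still denoted $\alpha$, has period group exactly $L$.

On a fine good cover $(Z_i)$ of $Z$, write $\alpha=d\alpha_i$ and $\alpha_i-\alpha_j=dh_{ij}$, with $\alpha_i$ and $h_{ij}$ holomorphic. The constants $h_{ij}+h_{jk}+h_{ki}$ represent $\pm[\alpha]$, which lies in $H^2(Z,L)$. After adding constants to the $h_{ij}$, we may assume that all these sums lie in $L$.

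Glue the manifolds $Z_i\times\mathbb C/L$ by $t_j=t_i+h_{ij}$. This gives a principal elliptic bundle $q:X\to Z$ with characteristic class $\pm[\alpha]$. The boundary map
$$\pi_2(Z)=H_2(Z,\mathbb Z)\longrightarrow\pi_1(\mathbb C/L)=L$$
is the period map up to sign, so it is surjective. The homotopy sequence shows that $X$ is simply connected.

The forms $dt_i+\alpha_i$ glue to a holomorphic $1$-form $\vartheta$, and $\Omega_X=q^*\Omega_Z\oplus\mathcal O_X\vartheta$. Hence $K_X\cong q^*K_Z$ and $\kappa(X)=2$. For large $m$, the section $\vartheta^m$ and the pull-backs of the sections of $\mathrm{Sym}^m\Omega_Z$ have no common zero among the nonzero tangent vectors of $X$. So $\Omega_X$ is weakly semiample. ∎
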